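# Laurentness and positivity for arbitrary compositions of Kontsevich's noncommutative maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alternating compositions of two maps $(x,y)\mapsto(xyx^{-1},(1+y^r)x^{-1})$ are given by noncommutative Laurent polynomials with nonnegative coefficients, as Kontsevich conjectured. We treat arbitrary compositions, with an arbitrary Laurent polynomial in place of $1+y^r$ at each step. We prove that the result is a noncommutative Laurent polynomial if and only if its commutative specialization is a Laurent polynomial. In that case we give a subtraction-free formula for it and a necessary and sufficient condition for positivity. The main tool is a grading of the free group algebra, as a vector space, that is preserved by mutation.

## 1. Introduction

Let $K$ be the free skew field on $x,y$ over $\mathbb C$, and let $G$ be the free group on $x,y$. The elements of $\mathbb CG\subset K$ are the noncommutative Laurent polynomials. Working over $\mathbb C$ loses nothing, since every finitely generated field of characteristic zero embeds in $\mathbb C$.

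For a nonzero $H\in\mathbb C[t^{\pm1}]$, consider the automorphism
$$F_H:(x,y)\mapsto (xyx^{-1},\,H(y)x^{-1}).$$
It fixes $q=xyx^{-1}y^{-1}$. Given $H_1,H_2,\dots$, put
$$y_{-1}=yxy^{-1},\qquad y_0=y,\qquad y_n=F_{H_1}\cdots F_{H_n}(y).$$
The corresponding image of $x$ is $qy_{n-1}$, so it suffices to study the $y_n$.

### Previous results

Kontsevich conjectured that $y_n$ is a Laurent polynomial with nonnegative integer coefficients when $H_j$ alternates between $1+t^{r_1}$ and $1+t^{r_2}$ (see [K], [DK]). Laurentness was proved by Usnich [U1] for $r_1=r_2$ and by Berenstein and Retakh [BR] in general. Positivity was proved by Di Francesco and Kedem [DK] for $r_1r_2=4$, by Lee and Schiffler [LS] for $r_1=r_2$, and by Rupel [R1] in general. Russell [Ru] proved Laurentness for a related family of recursions.

The strongest earlier result we know is Rupel's later theorem [R2]. It assumes that $H_1,H_2$ are monic polynomials with constant term $1$, and that $H_{j+2}$ is the reversal of $H_j$. It concludes that $y_n$ is a Laurent polynomial over the semiring generated by the coefficients of $H_1$ and $H_2$. All these positivity results concern the periodic sequences attached to rank two (generalized) cluster algebras.

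### New results

We remove all restrictions on the sequence.

Let $\bar x,\bar y$ be commuting variables and write $X^m=\bar x^{m_1}\bar y^{m_2}$. For a primitive vector $u\in\mathbb Z^2$, give $X^m$ the degree $\det(m,u)$. For a Laurent polynomial $\bar f$, let $\delta_u$ be its top degree and $\operatorname{in}_u\bar f$ its part of top degree. This part is supported on a vertex of the Newton polygon or on an edge parallel to $u$.

**Theorem A.** *Let $\phi$ be any product of maps $F_H^{\pm1}$, with arbitrary and varying $H$. Let $f=\phi(y)$, and let $\bar f\in\mathbb C(\bar x,\bar y)$ be its commutative specialization.*

1. *$f\in\mathbb CG$ if and only if $\bar f$ is a Laurent polynomial.*
2. *In that case, for each primitive $u$ with $\delta_u>0$,*
$$\operatorname{in}_u\bar f=c_u\,X^{m_u}P_u(X^u)^{\delta_u},\qquad c_u\in\mathbb C^\times,\quad P_u\in\mathbb C[t],\quad P_u(0)=1.$$
*Up to conjugation by a power of $q$, the element $f$ is computed from these data by the subtraction-free formula (6) below.*
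3. *The Laurent polynomial $f$ has nonnegative coefficients if and only if all $c_u$ are positive and all $P_u$ have nonnegative coefficients.*

No assumption is made on the intermediate steps of the composition.

Unlike Laurentness, positivity does not lift from $\bar f$ to $f$. Take $H_1=1+4t-t^2+4t^3+t^4$ and $H_2=1+t^2$. Then $H_1^2$, and hence $\bar y_2$, has nonnegative coefficients, but $y_2$ does not.

The next theorem has explicit hypotheses and a short independent proof.

**Theorem B.** *Let $H_1,H_2,\dots$ be polynomials with nonzero constant terms. Put $d_j=\deg H_j$ and*
$$Q_j(t)=\frac{H_{j+2}(t)}{t^{d_j}H_j\big(H_{j+1}(0)/t\big)}.$$
*Let $S\subset\mathbb C$ be a subsemiring containing $0$ and $1$. If $H_1$, $H_2$ and all $Q_j$ lie in $S[t]$, then every $y_n$ is a Laurent polynomial with coefficients in $S$.*

The positivity theorems of [R1] and [R2] are cases in which all $Q_j=1$.

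**Corollary C.** *Suppose $\bar y_n$ is a Laurent polynomial.*

1. *If each $H_j$ has a positive leading coefficient and all its nonzero roots are negative reals, then $y_n$ is a Laurent polynomial with nonnegative coefficients.*
2. *Let $B\in\mathbb Z_{\ge0}[t]$ be palindromic with $B(0)=1$. If $H_j=t^{s_j}B^{r_j}$ with $s_j\in\mathbb Z$ and $r_j\in\mathbb Z_{\ge0}$, then $y_n$ is a Laurent polynomial with nonnegative integer coefficients.*

For example, all iterates of $(x,y)\mapsto(xyx^{-1},(y+y^{r+1})x^{-1})$ are Laurent and positive. Indeed $\bar y_n=w_nw_{n+1}$, where $(w_{-1},w_0,w_1)=(\bar x,1,\bar y)$ and $w_{n+3}w_n=1+(w_{n+1}w_{n+2})^r$. The $w_n$ are specializations of cluster variables of rank three, so they are Laurent by [FZ].

### Results used

**(T1)** (Lewin [Le]) For every bi-invariant order on $G$, the field $K$ embeds over $\mathbb CG$ in the Malcev–Neumann field $\mathbb C((G))$ of series with well-ordered support.

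**(T2)** (The universal property of $K$, [C, Ch. 7]) There is a subring $K_0\supset \mathbb CG$ of $K$ with a homomorphism $f\mapsto\bar f$ to $\mathbb C(\bar x,\bar y)$ extending abelianization, such that every $f$ with $\bar f\neq0$ is a unit of $K_0$.

**(T3)** (Nielsen, see [LyS, §I.4]) An automorphism of $G$ that is trivial on the abelianization is inner.

**(T4)** (Usnich [U2, Theorem 3.1]) Consider a composition of the automorphisms $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,\alpha(x)y\beta(x))$, where $\alpha,\beta\in\mathbb C(t)^\times$. If it induces the identity of $\mathbb C(\bar x,\bar y)$, then it is inner.

Usnich works in the ring obtained from $\mathbb C\langle x,y\rangle$ by repeatedly inverting the elements with nonzero commutative image. That ring maps to $K_0$, so (T4) holds in $K$. We use it only in Lemma 10.

## 2. Frames and turning numbers

Put $\Delta=q^{-1}$. A *frame* is a pair obtained from $(y_{-1},y_0)$ by finitely many of the following operations and their inverses:

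- *monomial moves*, which replace $(a,b)$ by $(ab,b)$, $(a,ab)$, or $(\lambda a,\lambda'b)$ with $\lambda,\lambda'\in\mathbb C^\times$;
- *mutations*, which replace $(a,b)$ by $(aP(b),b)$ with $P\in\mathbb C[t]$ and $P(0)=1$.

Every frame is the image of $(x,y)$ under an automorphism of $K$, consists of units of $K_0$, and satisfies
$$\Delta=ab^{-1}a^{-1}b.\tag{1}$$

A *chart* $\Gamma$ is an equivalence class of frames under monomial moves. Its *monomials* are the nonzero scalar multiples of group words in $a,b$. They span its *Laurent ring* $L$. A monomial has an *exponent* in the abelianization $\mathbb Z^2$, and the exponents of the frames of $\Gamma$ are exactly the bases of determinant $1$. We call the chart of $(aP(b),b)$ a *mutation* of $\Gamma$.

We record four consequences of (1).

**(F1) Rotation.** We have $a^{-1}\Delta=b^{-1}a^{-1}b$. The moves
$$(a,b)\to(a,a^{-1}b)\to(b,a^{-1}b)\to(b,a^{-1}\Delta)$$
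show that $(b,a^{-1}\Delta)$ is a frame of the same chart. The inverse rotation gives $(\Delta b^{-1},a)$. Four rotations conjugate the frame by $\Delta^{-1}$.

**(F2) Triples.** If $(e,g)$ and $(g,h)$ are frames of one chart, then $h$ is a scalar multiple of $g^ne^{-1}\Delta$ for a unique integer $n=n(e,g,h)$. Indeed, both $h$ and $e^{-1}\Delta$ conjugate $g^{-1}$ to $g^{-1}\Delta$, and the centralizer of a free generator consists of its powers.

**(F3) Symmetry.** Let $P$ have degree $d$ and leading coefficient $p$, and put $P^*(t)=p^{-1}t^dP(1/t)$. Let $a_1=a^{-1}\Delta$ and $b_1=b^{-1}\Delta$. Then $ba_1=a_1b_1^{-1}$, so
$$(aP(b))^{-1}\Delta=p^{-1}a_1P^*(b_1)^{-1}b_1^{\,d}.$$
Thus the chart of $(aP(b),b)$ contains the frame $(a_1P^*(b_1)^{-1},b_1)$. In particular, mutation is a symmetric relation on charts.

**(F4) Kontsevich's maps.** If $\phi$ sends $(y_{-1},y_0)$ to $(a,b)$, then $\phi F_H$ sends it to $(b,H(b)a^{-1}\Delta)$, the rotation of $(aH(b)^{-1},b)$. Hence the element $f$ of Theorem A is a member of a frame. Also
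$$y_{j+1}=H_{j+1}(y_j)\,y_{j-1}^{-1}\Delta,\tag{2}$$
and the charts $\Gamma_j$ of $(y_{j-1},y_j)$ form a sequence of mutations. The Laurent ring of $\Gamma_0$ is $\mathbb CG$.

### The turning number

Fix a frame and order its letters by $a\prec b\prec a^{-1}\prec b^{-1}$. For distinct letters, put $\operatorname{sgn}(s,s')=1$ if $s\prec s'$ and $\operatorname{sgn}(s,s')=-1$ otherwise. Put $\epsilon(a)=\epsilon(b)=1$ and $\epsilon(a^{-1})=\epsilon(b^{-1})=-1$.

The *turning number* of a reduced word, and of its nonzero scalar multiples, is
$$\rho(s_1\cdots s_k)=\sum_{i=1}^k\epsilon(s_i)+\sum_{i=1}^{k-1}\operatorname{sgn}(s_i^{-1},s_{i+1}).$$
This is one of the functions used by Šunić, and by Dicks and Šunić [DS], to order free groups. The inequality in Lemma 1(a) is theirs. What matters here is that this particular choice is compatible with mutation.

Write a reduced word as $b^{n_0}a^{\pm1}b^{n_1}\cdots a^{\pm1}b^{n_k}$, and call the possibly trivial powers of $b$ its *slots*.

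- A slot is *positive* if it is preceded by $a$ and not followed by $a^{-1}$.
- A slot is *negative* if it is followed by $a^{-1}$ and not preceded by $a$.

Changing the exponents in the positive and negative slots keeps the word reduced. The words so obtained form its *class*. The substitution $a\mapsto aR(b)$ inserts $R(b)$ in each positive slot and $R(b)^{-1}$ in each negative slot.

**Lemma 1.**

(a) *We have $\rho(w^{-1})=-\rho(w)$, $\rho(vw)\ge\rho(v)+\rho(w)-1$ and $\rho(\Delta)=3$. The turning number of a nontrivial word is odd.*

(b) *$\rho$ is constant on each class.*

(c) *$\rho$ depends only on the chart. In particular, every member of a frame of the chart has $\rho=1$.*

*Proof.* (a) Only the inequality needs comment. Write $v=v_1c$ and $w=c^{-1}w_1$, with these products and $v_1w_1$ reduced. In $\rho(v)+\rho(w)-\rho(vw)$ everything cancels except the comparisons at the junctions. Either there is at most one of these, or they have the form $\operatorname{sgn}(s,s')+\operatorname{sgn}(s',s'')+\operatorname{sgn}(s'',s)=\pm1$.

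(b) Count the letters of a slot together with the comparisons inside it and at its ends. In $ab^na$, the slot contributes $1-1-1$ if $n>0$, $-1$ if $n=0$, and $-1+1-1$ if $n<0$. In a terminal $ab^n$ it contributes $0$ for every $n$. These are all the positive slots. Negative slots follow by inversion.

(c) The substitution $a\mapsto ab$ preserves classes, so it preserves $\rho$. The anti-automorphism exchanging $a$ and $b$ preserves $\rho$ by inspection of the definition. Hence $b\mapsto ab$ preserves $\rho$ too. ∎

Let $\mathcal O\subset L$ be the span of the monomials with $\rho\ge0$, and let $\mathcal I$ be the span of those with $\rho\ge3$. By Lemma 1, $\mathcal O$ is a ring and $\mathcal I$ is a two-sided ideal of $\mathcal O$ containing $\Delta$. Let
$$\pi:L\to L$$
be the linear map that **deletes the monomials with $\rho\ge3$**.

For monomials write $v\le w$ if $v^{-1}w\in\mathcal O$. Up to scalars this is a left-invariant total order, and $v\mathcal O$ is the span of the monomials $w\ge v$. Objects belonging to a second chart $\Gamma'$ will carry primes.

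Identify the span of a class with a commutative Laurent polynomial ring, having one variable $t_i$ for each positive or negative slot. Given $P$, let $P_+$ be the product of the $P(t_i)$ over the positive slots, and $P_-$ the product over the negative slots.

**Lemma 2.** *Let $\Gamma'$ be the chart of $(a',b)=(aP(b),b)$. Then $L\cap L'$ is spanned by the elements*
$$(\psi P_+)(a,b)=(\psi P_-)(a',b),$$
*where $\psi$ lies in the span of a class. Consequently, the decomposition of an element of $L\cap L'$ by turning number is the same in both charts, and $\pi=\pi'$ on $L\cap L'$.*

*Proof.* The displayed equality is the substitution rule above.

Use (T1) for the free group on $a,b$, with an order in which $b>1$. If $w$ lies in a class $C$, then $w(a',b)$ expands as a series supported on $C$. Suppose $\sum_C f_C(a,b)=\sum_Cf'_C(a',b)$, where $f_C$ and $f_C'$ lie in the span of $C$. Comparing the parts supported on $C$ gives $f_CP_-=f_C'P_+$.

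The polynomials $P_+$ and $P_-$ involve different variables, so they are coprime. Thus $f_C=\psi P_+$ and $f'_C=\psi P_-$ for some $\psi$. The last assertion follows from Lemma 1(b). ∎

## 3. Proof of Theorem B

We begin with a variant of the computation in [BR]. Fix $j\ge1$ and put $(a,b,c)=(y_{j-1},y_j,y_{j+1})$. Write $H_{j+1}(t)=\gamma+tE(t)$. By (1) and (2), $cb^{-1}a=\gamma b^{-1}+E(b)$. By induction on $i$,
$$c^ib^{-1}a^i=\gamma^ib^{-1}+\sum_{l=0}^{i-1}\gamma^{i-1-l}c^lE(b)a^l .$$
Equation (2) also gives $\Delta^{-1}y_{j-2}=b^{-1}H_j(a)$ and $y_{j+2}=H_{j+2}(c)b^{-1}\Delta$. Therefore
$$Q_j(y_{j+1})\,y_{j+1}^{d_j}\,\Delta^{-1}y_{j-2}\Delta=y_{j+2}+Z\Delta,\tag{3}$$
where $Z$ is a polynomial in $y_{j-1},y_j,y_{j+1}$.

By (2), the Laurent ring of $\Gamma_i$ contains $y_{i-1},y_i,y_{i+1},y_{i+2}$. By (3) it then contains $y_n$ for every $n\ge i$.

Now $y_n$ has turning number $1$ in $\Gamma_n$. Applying Lemma 2 along $\Gamma_n,\dots,\Gamma_0$ shows that every monomial of $y_n$ in $\Gamma_0$ has turning number $1$. So in $\Gamma_0$ we have $Z\in\mathcal O$ and $Z\Delta\in\mathcal I$. Applying $\pi$ to (3) gives
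$$y_{j+2}=\pi\big(Q_j(y_{j+1})\;y_{j+1}^{d_j}\;q\,y_{j-2}\,q^{-1}\big).$$
The elements $y_{-1},y_0,y_1,y_2$ have coefficients in $S$, and $\pi$ only deletes terms. The theorem follows by induction. ∎

## 4. Chains and sweeps

Fix a chart. For a frame $(g,h)$, put
$$U(g,h)=g+gh\,\mathcal O\subset\mathcal O.$$
This set is stable under $\pi$.

The monomials $gh^n$ and $g^nh$ (for $n\in\mathbb Z$) and $h^{-1}g^{-1}h=g^{-1}\Delta$ are members of frames, so they lie in $\mathcal O$. Hence $h\mathcal O\subset g\mathcal O$, and $g^ih\mathcal O\subset g^jh\mathcal O$ for $i\le j$. Induction using $\theta^{N+1}=g\theta^N+(\theta-g)\theta^N$ now gives
$$\theta^N\in g^N(1+h\mathcal O)\qquad(\theta\in U(g,h),\ N\ge0).\tag{4}$$

Let $(e,g)$ and $(g,h)$ be frames, and let $Q$ be a polynomial with $Q(0)=1$. For $\theta\in U(g,h)$ and $N\ge\max(0,n(e,g,h))$, define
$$\Phi(\theta)=\pi\big(eg^{-N}\theta^NQ(\theta)\big).\tag{5}$$

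**Lemma 3.** *The residue of $eg^{-N}\theta^N$ modulo $\mathcal I$ does not depend on $N$. The map $\Phi$ does not depend on $N$, depends only on $\theta$ modulo $\mathcal I$, and sends $U(g,h)$ into $U(e,g)$.*

*Proof.* Put $n=n(e,g,h)$. By (F2),
$$eg^{-N}(g^{-1}\theta-1)\theta^N\in eg^{-N}h\,\mathcal O=\Delta\,(h^{-1}g^{-1}h)^{N-n}\mathcal O\subset\mathcal I .$$
This proves independence of $N$. Since $eg^{-N}\in\mathcal O$, only the residue of $\theta$ matters. Finally, $g^{-N}\theta^N$ and $Q(\theta)$ both lie in $1+g\mathcal O$, and so does their product. ∎

A *chain* is a sequence $z_0,\dots,z_r$, with $r\ge2$, in which each $(z_{i-1},z_i)$ is a frame of the chart. Each interior member $z_i$ carries a *label*, a polynomial with constant term $1$.

Let $\Phi_i$ be the map (5) for the triple $(z_{i-1},z_i,z_{i+1})$ and the label of $z_i$. The *sweep* of the chain is
$$\Phi_1\circ\cdots\circ\Phi_{r-1}:U(z_{r-1},z_r)\to U(z_0,z_1).$$
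The chain *represents* $f\in L$ if its sweep is constant with value $f$. For example, the chain $a,b,a^{-1}\Delta$ with label $1$ represents $a$, as one sees by taking $N=0$.

For $i>0$, replacing $z_i$ by $\lambda z_i$ and its label $Q(t)$, if it has one, by $Q(t/\lambda)$ does not change the represented element. Rescaling $z_0$ rescales that element.

A *refinement* of a chain is obtained by repeatedly inserting $eg$, with label $1$, between consecutive members $e,g$.

**Lemma 4.** *A chain represents $f$ if and only if a given refinement of it does.*

*Proof.* Consider one insertion. Since $n(e,eg,g)=1$, the step at the new member is $\Psi(\theta)=\pi(e(eg)^{-1}\theta)$.

If $g$ is the last member, then $\theta\mapsto e(eg)^{-1}\theta$ is a bijection $U(eg,g)\to U(e,g)$. Otherwise, the new step at $g$ followed by $\Psi$ sends $\theta$ to
$$\pi\big(e(eg)^{-1}\cdot eg\cdot g^{-N}\theta^NQ(\theta)\big),$$
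which is the old step at $g$. The step at $e$, if there is one, is given by the same formula in both chains when $N$ is large. ∎

## 5. Mutation of chains

Fix a frame $(a,b)$ of $\Gamma$. Define frames $(a_j,b_j)$ for $j\in\mathbb Z$ by
$$(a_0,b_0)=(a,b),\qquad a_{j+1}=a_j^{-1}\Delta,\qquad b_{j+1}=b_j^{-1}\Delta .$$
Thus $b_{-1}=\Delta b^{-1}=ab^{-1}a^{-1}$.

Let $A_j$ be the set of nonzero scalar multiples of nonempty products of the elements $a_jb_j^n$, $n\in\mathbb Z$. In $A_0$ write $[n_1,\dots,n_k]=ab^{n_1}\cdots ab^{n_k}$. A frame $(g,h)$ *lies in sector $j$* if
$$g\in A_j\cup\mathbb C^\times b_{j-1}\quad\text{and}\quad h\in A_j\cup\mathbb C^\times b_j .$$

**Lemma 5.**

(a) *We have $b_{j-1}<w<b_j$ for all $w\in A_j$. In particular, the sets $A_j$ and $\mathbb C^\times b_j$ are pairwise disjoint. The order on the words $[n_1,\dots,n_k]$ of a fixed length $k$ is lexicographic.*

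(b) *Every chain has a refinement in which each consecutive pair lies in a sector.*

*Proof.* (a) We may take $j=0$. A word $w\in A_0$ is in the class of a positive power of $a$, so $\rho(w)=1$. We have $b_{-1}^{-1}w=aba^{-1}w\in A_0$ and $\rho(w^{-1}b)=-1+1+1=1$. This proves the inequalities. For $n<n'$ and $w,w'\in A_0\cup\{1\}$, it follows that $ab^nw<ab^{n+1}\le ab^{n'}w'$. By left invariance, the order is lexicographic.

(b) On exponents, an insertion adds the sum of two consecutive vectors. By the Euclidean algorithm, we can refine until each consecutive pair of exponents lies in a closed half-plane bounded by the line through the exponent of $b$.

Every basis of determinant $1$ in such a half-plane comes from a frame in sector $j=0$ or $j=1$. Indeed, by the Stern–Brocot construction it suffices to use $(b_{j-1},a_jb_j^n)$, $(a_jb_j^n,b_j)$, and the pairs obtained by refining $(a_jb_j^n,a_jb_j^{n+1})$.

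By (T3) and (1), two frames of $\Gamma$ with the same exponents are, up to scalars, conjugate by a word commuting with $\Delta$. Such a word is a power of $\Delta$, and conjugation by it shifts the sector index by an even integer. ∎

Now let $\Gamma'$ be the chart of $(aP(b),b)$. Put $R_j=P$ for even $j$ and $R_j=1/P^*$ for odd $j$. Let $\mu_j$ be the automorphism of $K$ given by
$$\mu_j(a_j)=a_jR_j(b_j),\qquad \mu_j(b_j)=b_j .$$
It fixes $\Delta$, and hence every $b_i$. By (F1) and (F3), it carries frames of $\Gamma$ to frames of $\Gamma'$.

Take a chain as in Lemma 5(b). Rescale so that each interior member proportional to some $b_j$ equals $b_j$. Define the *mutated chain* in $\Gamma'$ as follows.

- A member $z\in A_j$ becomes $z'=\mu_j(z)$ and keeps its label.
- A member $z\in\mathbb C^\times b_j$ is unchanged, and its label is divided by $R_j$.

A pair in sector $j$ is mapped by $\mu_j$, so consecutive pairs remain frames.

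**Proposition 6.** *Suppose the chain represents $f$ and the new labels are polynomials. Then the mutated chain represents $f$. In particular, $f\in L'$.*

*Proof.* We show that the two sweeps agree where both are defined, and that this common domain is dense.

Each local statement below concerns one sector $j$ and is symmetric in the two charts. For odd $j$, the frame $(a_j,b_j)$ is the mutation of $(\mu_j(a_j),b_j)$ by $P^*$. So after renaming, and exchanging the two charts if $j$ is odd, we may assume $j=0$. Write $a'=aP(b)$ and $P=\sum p_it^i$.

**Step 1.** *If $e,g,h$ are consecutive members and $\theta\in U(g,h)\cap U'(g',h')$, then $\Phi(\theta)=\Phi'(\theta)$.*

Take $N$ large. By Lemma 2, it suffices to find $T\in L\cap L'$ with $\pi T=\Phi(\theta)$ and $\pi'T=\Phi'(\theta)$.

*Case $g=b$.* Here $e$ is a scalar multiple of some $ab^n$, so $e'=eP(b)$. The labels of $g$ and $g'$ are $PQ$ and $Q$ for a polynomial $Q$. Put
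$$T=e'b^{-N}\theta^NQ(\theta)\in L\cap L'.$$
Then $\pi'T=\Phi'(\theta)$. By Lemma 3,
$$eb^{i-N}\theta^N=(eb^{-(N-i)}\theta^{N-i})\,\theta^i\equiv eb^{-N}\theta^{N}\theta^i\pmod{\mathcal I}.$$
Summing with coefficients $p_i$ gives $T\equiv eb^{-N}\theta^NP(\theta)Q(\theta)$. So $\pi T=\Phi(\theta)$.

*Case $g\in A_0$.* Both $(e,g)$ and $(g,h)$ lie in sector $0$. Let $Q$ be the label of $g$. Put $w=g^Ne^{-1}\Delta$ and $w'=\mu_0(w)$, so that $eg^{-N}=\Delta w^{-1}$ and $e'g'^{-N}=\Delta w'^{-1}$.

By (F2), $w$ is proportional to $g^{N-n}h$, where $n=n(e,g,h)$. So $w=\lambda[n_1,\dots,n_k]\in A_0$. Since $a^{-1}=P(b)a'^{-1}$,
$$w^{-1}=\lambda^{-1}\sum_{i_1,\dots,i_k}p_{i_1}\cdots p_{i_k}\big([n_1-i_1,\dots,n_k-i_k]'\big)^{-1}\in L',$$
where a primed bracket is the corresponding word in $a',b$.

The term with all $i_l=0$ is $w'^{-1}$. Every other bracket $v$ in the sum satisfies, in $\Gamma'$,
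$$v\le w'b^{-1}\le g'^N .$$
The first inequality is lexicographic. The second holds because $(w'b^{-1})^{-1}g'^N=b_{-1}^{-1}e'$, which lies in $\mathcal O'$ by Lemma 5(a).

By (4), $\theta^N\in g'^N\mathcal O'$. Hence $\Delta v^{-1}\theta^NQ(\theta)\in\Delta\mathcal O'\subset\mathcal I'$. So $T=\Delta w^{-1}\theta^NQ(\theta)$ has the required properties.

This completes Step 1. The common value lies in $U(e,g)\cap U'(e',g')$, so the step can be iterated along the chain. From now on let $(g,h)$ be the last pair of the chain. We have shown that the two sweeps agree on
$$W=U(g,h)\cap U'(g',h').$$

**Step 2.** *$W$ is dense in both $U(g,h)$ and $U'(g',h')$.*

We again assume that $(g,h)$ lies in sector $0$. Give $L$ the valuation topology in which an element is small when all its words have very large total $b$-exponent. Give $L'$ the opposite topology, in which an element is small when all its words in $a',b$ have very negative total $b$-exponent. Both topologies are Hausdorff. The ring operations and $\pi,\pi'$ are continuous, so the sweeps are continuous.

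The polynomial $P_+$ is invertible as a power series in the $t_i$. Up to a monomial, $P_-$ is invertible as a power series in the $t_i^{-1}$. Truncating these inverses and using Lemma 2, we see that $\mathcal O\cap\mathcal O'$ is dense in $\mathcal O$ and in $\mathcal O'$.

Now expand $g'=\mu_0(g)$ in $\Gamma$. If $g$ is proportional to $b_{-1}$, then $g'=g$. Otherwise each word of $g'-g$ is obtained by raising some entries of the bracket $g$, so it is $\ge gb\ge gh$. In both cases $g'\in U(g,h)$.

Similarly, $gh\in A_0$ gives $g'h'=gh(1+\eta)$, where $\eta\in\mathcal O$ involves only words of positive total $b$-exponent. Therefore
$$g'+g'h'(\mathcal O\cap\mathcal O')\subset W .$$
The left side is dense in $U'(g',h')$. It is also dense in $U(g,h)=g'+gh\mathcal O$, because $(1+\eta)\mathcal O$ is dense in $\mathcal O$. This proves Step 2.

The sweep of the mutated chain is continuous and equals $f$ on a dense set. So it is constant with value $f$. ∎

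## 6. The commutative picture

Throughout this section, $f$ is a member of some frame. For every frame $(a,b)$, the elements $\bar a,\bar b$ generate $\mathbb C(\bar x,\bar y)$, and the form
$$\Omega=d\log\bar a\wedge d\log\bar b$$
does not depend on the frame. We say that $\bar f$ is *Laurent in a chart* if it lies in $\mathbb C[\bar a^{\pm1},\bar b^{\pm1}]$ for a frame $(a,b)$ of that chart.

Let $(e,z)$ be a frame of a chart, and let $u$ be the exponent of $z$. Expand the rational function $\bar f$ in descending powers of $\bar e$ over $\mathbb C(\bar z)$. Let $\delta_u$ be its degree and $\operatorname{in}_u\bar f$ its leading term. These depend only on the chart and on $u$, and they extend the notation of §1.

**Lemma 7.** *The following hold in every chart.*

(a) *$\operatorname{in}_u\bar f=M\,P_u(\bar z)^{\delta_u}$, where $M$ is a commutative monomial with a nonzero coefficient, $P_u\in\mathbb C(t)$, and $P_u(0)=1$. If $\delta_u=0$, then $M$ has primitive exponent.*

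(b) *The directions with $\delta_u>0$ are the rational directions of an open arc $J$ with rational endpoints. Some $u$ has $\delta_u<0$.*

(c) *Under the mutation $z\mapsto z'$ of §5, for $z\in A_j$ or $z=b_j$, the degree $\delta_u$ is unchanged and $M$ becomes $\bar\mu_j(M)$. The function $P_u$ is unchanged if $z\in A_j$, and is divided by $R_j$ if $z=b_j$.*

*Proof.* Statements (a) and (b) are clear in a chart that has a frame containing $f$. Assume them in $\Gamma$ and mutate.

If $z\in A_j$, then $\bar b_j$ has negative degree, so $R_j(\bar b_j)$ equals $1$ plus lower terms. Thus $\operatorname{in}_u(\bar\mu_j^{-1}\bar f)=\operatorname{in}_u\bar f$. Applying $\bar\mu_j$ shows that the new leading term is $\bar\mu_j(\operatorname{in}_u\bar f)$.

If $z=b_j$, the leading term is unchanged, and it equals $\bar\mu_j(M)\,(P_u/R_j)(\bar z)^{\delta_u}$.

This proves (c), and (a) in $\Gamma'$. The induced map on exponents is a lattice isomorphism on each of two half-planes, and it extends to an orientation-preserving homeomorphism of the plane. So (b) holds in $\Gamma'$ as well. ∎

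If $\bar f$ is Laurent in the chart and $\delta_u>0$, then $P_u$ is a polynomial, because a positive power of it is. The next lemma says that we can then mutate by $P_u$ without losing Laurentness.

**Lemma 8.** *Let $\bar f$ be Laurent in the chart of $(a,b)$, and suppose the exponent $u$ of $b$ has $\delta=\delta_u>0$. Then $\bar f$ is Laurent in the chart of $(aP_u(b),b)$.*

*Proof.* We omit bars in this proof. Write $f=\sum_{i\le\delta}f_i(b)a^i$. We must show that $P_u^{\,i}$ divides $f_i$ for $0<i<\delta$. Suppose instead that $p$ is a root of $P_u$ of multiplicity $k$, and that $\operatorname{ord}_pf_i<ik$ for such an $i$.

Work over the field of Puiseux series in $b-p$. Up to sign, $f_i/f_\delta$ is the elementary symmetric function of degree $\delta-i$ in the nonzero roots of $f$. Its order is less than $-(\delta-i)k$. So some root $\alpha$ has order less than $-k$, and then $f_\delta\alpha^\delta$ has negative order.

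Expand
$$f(\alpha(1+s),b)=\sum_{n\ge1}\gamma_ns^n .$$
The series $(1+s)^l$ are linearly independent, so the $\gamma_n$ span the same finite-dimensional $\mathbb C$-space as the $f_l\alpha^l$. Hence their orders are bounded below and are not all nonnegative. Put
$$\kappa=\max_n\,(-\operatorname{ord}\gamma_n)/n>0,\qquad s=(b-p)^\kappa\sigma .$$
At $b=p$, the series then reduces to a nonconstant polynomial $E(\sigma)$.

For general $c\in\mathbb C$, the polynomial $E-c$ has a simple root. By Hensel's lemma, this root lifts to a branch of the curve $f=c$. On that branch,
$$a\,\partial_af=(1+s)(b-p)^{-\kappa}\,\partial_\sigma f$$
has order $-\kappa$. So the form $\omega=d\log b/(a\,\partial_af)$ has a zero on the smooth completion of the curve.

On the other hand, $f$ is a member of a frame. So there is $g$ with $\mathbb C(f,g)=\mathbb C(a,b)$ and $d\log f\wedge d\log g=\Omega=df\wedge\omega$. For general $c$, the curve $f=c$ is therefore irreducible, $g$ identifies its smooth completion with $\mathbb P^1$, and $\omega=c^{-1}d\log g$ on it. This form has no zeros, a contradiction. ∎

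The next lemma is in the spirit of the Hacking–Keating factorization theorem for log Calabi–Yau surfaces (see [Lu, §5]). In our case there is an elementary proof.

**Lemma 9.** *Suppose $\bar f$ is Laurent in $\Gamma$. Then there is a sequence of mutations from $\Gamma$, through charts in which $\bar f$ is Laurent, to a chart in which $\bar f$ is a monomial with primitive exponent.*

*Proof.* We use induction on the finite sum $D=\sum_{\delta_u>0}\delta_u\deg P_u$. Let $\Pi$ be the convex hull of $0$ and the exponents of $\bar f$. If $\Pi$ is a segment in direction $u$, then $\delta_u=0$ and $\bar f=\operatorname{in}_u\bar f$, so Lemma 7(a) finishes the proof.

Otherwise, by Lemma 7(b), some linear function $\ell$ is positive on all exponents of $\bar f$. Perturb $\ell$ so that its maximum on $\Pi$ is attained at a single vertex $w$. Let $u,v$ be the primitive vectors for which $\det(\cdot,u)$ and $\det(\cdot,v)$ are maximal on the two edges at $w$. Then
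$$\ell=\alpha\det(\cdot,u)+\beta\det(\cdot,v)\quad\text{with }\alpha,\beta>0.$$

We may assume $\alpha\det(w,u)\ge\beta\det(w,v)$. Since $\ell(w)>0$, we get $\delta_u=\det(w,u)>0$. The corresponding edge avoids $0$, so it is an edge of the Newton polygon of $\bar f$, and $\deg P_u>0$.

Every exponent $m$ of $\bar f$ satisfies
$$0<\ell(m)\le\alpha\det(m,u)+\beta\det(w,v)\le\alpha\big(\det(m,u)+\delta_u\big).$$
Hence $\delta_{-u}<\delta_u$. Now mutate as in Lemma 8. By Lemma 7(c), $D$ changes by $(\max(\delta_{-u},0)-\delta_u)\deg P_u<0$. ∎

**Lemma 10.** *If $\bar f$ is a monomial with primitive exponent in $\Gamma$, then $f$ is a member of a frame of $\Gamma$.*

*Proof.* Choose a frame $(a,b)$ of $\Gamma$ with $\bar b=\bar f$, and a frame $(e,f)$ of some chart. Comparing the two expressions for $\Omega$ gives $\bar e=\bar aR(\bar b)$ with $R\in\mathbb C(t)^\times$. Replacing $e$ by $eR(f)^{-1}$, we may assume $\bar e=\bar a$.

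By (T4), $(e,f)=(\xi a\xi^{-1},\xi b\xi^{-1})$ for some $\xi\in K^\times$. By (1), $\xi$ commutes with $\Delta$.

Choose an injective homomorphism $\ell:\mathbb Z^2\to\mathbb R$, and a bi-invariant order on the free group on $a,b$ that refines the order by $\ell$. Expand elements of $K$ using (T1). Conjugation by $\Delta$ is an order-preserving bijection of the well-ordered support of $\xi$, so it fixes that support pointwise. Thus $\xi$ is a series in $\Delta^{\pm1}$. It follows that all terms of $f=\xi b\xi^{-1}$ have the same value of $\ell$, and that its first term is $\Delta^kb\Delta^{-k}$ for some $k$.

On the other hand, both members of any frame have the form
$$(\text{monomial})\cdot(1+\text{terms with }\ell>0),$$
and the exponents of the two monomials form a basis. This is true for $(a,b)$, and it is preserved by monomial moves. It is preserved by mutations and their inverses because $\ell$ does not vanish on a basis vector.

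Hence $f=\Delta^kb\Delta^{-k}$, which is a member of a frame of $\Gamma$ by (F1). ∎

## 7. Proof of Theorem A and Corollary C

Call a chain with exponents $u_0,\dots,u_r$ *adapted* to $\bar f$ if it satisfies these three conditions:

- the exponents subdivide the closure of the arc $J$, in counterclockwise order;
- $\operatorname{in}_{u_0}\bar f=\bar z_0$;
- each interior member $z_i$ has label $P_{u_i}$ (written in the variable $\bar z_i$), and $P_u=1$ for all other $u\in J$.

**Proposition 11.** *Let $f$ be a member of a frame, and suppose $\bar f$ is Laurent in a chart $\Gamma$. Then $f$ is represented by an adapted chain in $\Gamma$. In particular, $f\in L$.*

*Proof.* Take the sequence of charts given by Lemma 9. By Lemma 10, the last one has a frame $(f,b)$. There the chain $f,b,f^{-1}\Delta$ with label $1$ is adapted and represents $f$.

Now follow the sequence backwards, as (F3) allows. At each step, refine the chain as in Lemma 5(b). It stays adapted, and it still represents $f$ by Lemma 4. By Lemma 7(c), the mutated chain satisfies the three conditions in the next chart. Its labels are polynomials because $\bar f$ is Laurent there. By Proposition 6 it represents $f$. ∎

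**Part 1.** Apply Proposition 11 to $\Gamma_0$. The converse follows by specialization.

**Part 2.** The form of $\operatorname{in}_u\bar f$ was established in §6.

For the formula, choose primitive vectors $u_0,\dots,u_r$, with $r\ge2$, that subdivide the closure of $J$, satisfy $\det(u_{i-1},u_i)=1$, and include every $u\in J$ with $P_u\ne1$. Lift them to a chain $z_0,\dots,z_r$ of elements of $G$. Write $u_{i-1}+u_{i+1}=n_iu_i$ and put $N_i=\max(n_i,0)$. Let $c$ be the coefficient of $X^{u_0}$ in $\bar f$. It equals $c_u$ for $u\in J$ close to $u_0$. Then, for some integer $k$,
$$\boxed{\;\theta_{r-1}=z_{r-1},\qquad \theta_{i-1}=\pi\big(z_{i-1}z_i^{-N_i}\,\theta_i^{N_i}P_{u_i}(\theta_i)\big),\qquad f=c\,q^k\theta_0\,q^{-k}.\;}\tag{6}$$

For the chain of Proposition 11, rescaled to lie in $G$, this holds with $k=0$. Any two unimodular subdivisions of an arc have a common refinement obtained by inserting sums. Two chains in $G$ with the same exponents are conjugate by a power of $q$, by (T3) and (F2). This conjugation preserves $\rho$, by (F1) and Lemma 1(c). So Lemma 4 gives (6) for every choice.

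**Part 3.** If all $c_u$ are positive and all $P_u$ have nonnegative coefficients, then (6) shows that $f$ has nonnegative coefficients.

Conversely, suppose $f$ has nonnegative coefficients. Each $c_u$ is a nonzero coefficient of $\bar f$, so it is positive. Fix $u$ with $\delta=\delta_u>0$ and $d=\deg P_u>0$. Put $P=P_u$, and take a frame $(a,b)$ of $\Gamma_0$ in $G$ such that $b$ has exponent $u$.

By Lemma 8 and Proposition 11, $f$ is also a Laurent polynomial in $aP(b)$ and $b$. Choose a class that occurs in $f$ and has total $a$-exponent $\delta$. By Lemma 2, the part of $f$ in this class is $\psi P_+$ with $\psi\ne0$. If the class has $k_+$ positive and $k_-$ negative slots, then $k_+-k_-=\delta$.

No cancellation occurs in passing from $f$ to $\bar f$. So the total degrees occurring in $\psi P_+$ lie in an interval of length $\delta d$. Those of $P_+$ already span an interval of length $k_+d$, and these lengths add under multiplication. Hence $k_+=\delta$, $k_-=0$, and $\psi$ is homogeneous in $t_1,\dots,t_\delta$.

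Take the terms of $\psi P_+$ whose exponent in $(t_2,\dots,t_\delta)$ is lexicographically least. Because $\psi$ is homogeneous, their sum is $\lambda P(t_1)$ times a monomial in the $t_i$, with $\lambda\ne0$. These terms have nonnegative coefficients and $P(0)=1$. So $\lambda>0$, and $P$ has nonnegative coefficients. ∎

**Proof of Corollary C.** In each chart $\Gamma_j$, use words in $y_{j-1},y_j$ to normalize the constants $c_u$ and the functions $P_u$ of $\bar y_n$. In $\Gamma_n$ they all equal $1$. Follow them down to $\Gamma_0$ using Lemma 7(c) and (F3).

In case 1, the maps $\mu_i$ send words to positive multiples of words, and all zeros and poles of the $R_i$ are negative reals. So $c_u>0$, and all zeros and poles of $P_u$ are negative reals.

In case 2, the $\mu_i$ send words to words, and the $R_i$ are integer powers of $B$. So $c_u=1$, and $P_u$ is an integer power of $B$.

In $\Gamma_0$, each $P_u$ with $\delta_u>0$ is a polynomial with constant term $1$. Its coefficients are therefore nonnegative, and they are integers in case 2. Formula (6) completes the proof. ∎
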